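\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bk}{\mathbf{k}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Poincar\'e duality models without simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55P62, 55M05, 57P10}
\keywords{Poincar\'e duality, commutative differential graded algebra, nilpotent space, hermitian form.}

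\begin{abstract}
Over any field, we show that every nilpotent commutative differential graded algebra whose cohomology satisfies Poincar\'e duality has a finite-dimensional model satisfying Poincar\'e duality. This extends the theorem of Lambrechts and Stanley for the simply-connected case. Nilpotence cannot be replaced by finite-dimensionality: in characteristic different from $2$ we give counterexamples in every even dimension $n\geq4$. In these characteristics and for even $n\geq 6$, a hermitian form over a local ring is the complete obstruction to mapping a given finite-dimensional algebra quasi-isomorphically to a Poincar\'e duality one. If infinite-dimensional models are allowed, there is no obstruction in any dimension $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction}

Rational homotopy theory describes a space by a commutative differential graded algebra, or CDGA, which is well defined up to weak equivalence \cite{FHT}. For a closed connected oriented $n$-manifold, the cohomology of this CDGA is a Poincar\'e duality algebra of dimension $n$. We then say that the CDGA has \emph{Poincar\'e cohomology}. Constructions involving the diagonal class need more, namely a \emph{Poincar\'e duality CDGA}. This is a finite-dimensional CDGA $P$ with an orientation $\epsilon$ such that the pairing $\epsilon(ab)$ is non-degenerate on $P$ itself. If $P$ is weakly equivalent to $A$, we call it a \emph{Poincar\'e duality model} of $A$.

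Lambrechts and Stanley \cite[Theorem 1.1]{LS} proved that a CDGA with Poincar\'e cohomology has such a model when $\Ho^1=0$. This paper studies what happens without that hypothesis. Call a CDGA \emph{nilpotent} if it is weakly equivalent to a Sullivan algebra of finite type. This includes all the algebras covered by \cite[Theorem 1.1]{LS}.

\begin{thm}\label{thm-exist}
Let $\Bk$ be any field and let $A$ be a CDGA over $\Bk$ with Poincar\'e cohomology of dimension $n$.
\begin{itemize}
\item[(a)] If $A$ is nilpotent, then $A$ has a Poincar\'e duality model.
\item[(b)] Suppose that $n\geq3$ and that $A^{\leq n/2}$ is finite-dimensional. If $n$ is odd, or $\Ho^1(A)=0$, or $\Ho^{n/2}(A)=0$, then there is a quasi-isomorphism from $A$ to a Poincar\'e duality CDGA.
\item[(c)] If $n\geq3$, then there is always a quasi-isomorphism from $A$ to a connected oriented CDGA, possibly infinite-dimensional, whose pairing is non-degenerate.
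\end{itemize}
\end{thm}

A Poincar\'e duality model can only exist if there is a model of finite type, and some closed orientable $3$-manifolds have none \cite{Suciu}. The best one could hope for is that this necessary condition is also sufficient. Our second theorem shows that it is not.

\begin{thm}\label{thm-counter}
Suppose that $\operatorname{char}\Bk\neq2$. For every even $n\geq4$ there is a finite-dimensional CDGA over $\Bk$ which has Poincar\'e cohomology of dimension $n$ but has no Poincar\'e duality model.
\end{thm}

So for $n\geq3$ and $\operatorname{char}\Bk\ne2$, simple connectivity can be replaced by finite type exactly when $n$ is odd.

The third theorem identifies the obstruction in even dimensions. To a finite-dimensional oriented CDGA with Poincar\'e cohomology of dimension $2m$ we attach a local ring $\Lambda$, which depends only on degrees $1$ and $2$. We also attach a $(-1)^m$-hermitian form over $\Lambda$ of rank $\dim\Ho^m$, the \emph{twisted intersection form} (Definition \ref{def-form}). This form is called \emph{constant} if its matrix in some basis has entries in $\Bk$.

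\begin{thm}\label{thm-obstr}
Suppose that $\operatorname{char}\Bk\neq2$. Let $(A,\epsilon)$ be a finite-dimensional oriented CDGA with Poincar\'e cohomology of even dimension $n\geq6$. There is an orientation-preserving quasi-isomorphism from $A$ to a Poincar\'e duality CDGA if and only if the twisted intersection form of $A$ is constant.
\end{thm}

The closest earlier work is that of H\'ajek, who uses the Hodge decompositions studied in \cite{FKLS}. For algebras of finite type, the odd-dimensional case of Theorem \ref{thm-exist}(b) is due to him \cite[Theorem 1.2]{Hajek1}. In even dimension and characteristic different from $2$ he gives a sufficient condition on the products of $A^1$ with middle-dimensional cocycles, and it covers the case $\Ho^{n/2}=0$ \cite[Proposition 2.1]{Hajek2}. We include these cases because our construction gives them in a few lines, under weaker hypotheses.

When $-1$ is not a square in $\Bk$, H\'ajek also gives even-dimensional algebras which admit no \emph{direct} quasi-isomorphism to a Poincar\'e duality CDGA \cite[Example 4.2]{Hajek2}. Theorem \ref{thm-counter} rules out all zig-zags, including those through algebras of infinite type, and it holds over algebraically closed fields too. For $n\geq6$, Theorem \ref{thm-obstr} closes the gap between his sufficient condition and his examples.

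\subsection{Applications}
A nilpotent space of finite type has a Sullivan model of finite type \cite{BG}. Hence every closed oriented manifold which is a nilpotent space has a rational Poincar\'e duality model. By Theorem \ref{thm-exist}(c), every closed connected oriented manifold of dimension at least $3$ has a connected rational model with a non-degenerate pairing, whatever its fundamental group.

Another application is to the uniqueness conjecture at the end of \cite{LS}. In characteristic $0$, H\'ajek proved it for algebras that vanish in degree $1$, and he showed that it can fail when $\Ho^1\neq0$ \cite[Theorem 1.1 and Example 4.1]{Hajek2}. In Section \ref{sec-unique} we deduce it, in characteristic $0$, whenever $\Ho^1=0$.

\subsection{Idea of proof}
All our models come from one construction. Given orthogonal differential ideals $J\subset I$ of $A$, we glue the dual of $A/I$ to $A$ along $J$. The result is non-degenerate as soon as $I/J$ is, and it is quasi-isomorphic to $A$ as soon as $J$ and $A/I$ are dual in cohomology. In odd dimension one takes $I=J$ to be the upper half of $A$. In the nilpotent case one takes, up to truncation, the ideal generated by a cocycle of degree $1$. This amounts to cutting a mapping torus along a fibre. The construction is a relative form of the square-zero extension by the dual, which is called Poincar\'e dualization in \cite{MSZ}.

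The obstruction comes from local coefficients. Twist the differential by a generic cocycle of degree $1$. In a Poincar\'e duality CDGA, the determinant of the middle form on the twisted cohomology is a constant times a norm. This property is not invariant under weak equivalence, but the twisted cohomology is invariant as a module over $\Ho^*(A)$. We therefore build an algebra in which this module determines the form up to a scalar.

For Theorem \ref{thm-obstr} we use the universal twisting, with coefficients in a Cohn localization, and turn a trivialization of the form into a pair of ideals. The use of such localizations is borrowed from homology surgery \cite{CS,Vogel}.

\section{Some terminology}

We work over a field $\Bk$. CDGAs are non-negatively graded, and their elements of odd degree square to zero.

\medskip\noindent{\bf Convention:} Every CDGA, including each term of a zig-zag, is connected, that is, $A^0=\Bk$. Finite type is \emph{not} assumed.
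\medskip

An algebra with $\Ho^0=\Bk$ contains a connected quasi-isomorphic subalgebra. In characteristic $0$, allowing non-connected terms in zig-zags does not change the notion of weak equivalence, because weakly equivalent algebras receive quasi-isomorphisms from a common minimal model \cite{FHT}. A \emph{Sullivan algebra} is a CDGA $(\wedge V,d)$ where $V$ has a well-ordered homogeneous basis such that the differential of each basis element is a polynomial in the earlier ones.

Let $s^{-n}\Bk$ be $\Bk$ placed in degree $n$. As in \cite{LS}, an \emph{orientation} of $A$ is a chain map $\epsilon\colon A\to s^{-n}\Bk$ which is non-zero in cohomology, and an \emph{orphan} is an element $a$ with $\epsilon(aA)=0$. We call $(A,\epsilon)$ \emph{non-degenerate} if its only orphan is $0$. A CDGA has \emph{Poincar\'e cohomology of dimension $n$} if $\Ho^*(A)$ is finite-dimensional and some orientation induces a non-degenerate pairing on it. We always fix such an orientation.

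All modules over a CDGA are differential graded. The dual $M^\vee$ of an $A$-module $M$ is defined by $(M^\vee)^i=\Hom(M^{n-i},\Bk)$ and
\[
(d\varphi)(v)=-(-1)^{|\varphi|}\varphi(dv),\qquad (a\varphi)(v)=(-1)^{|a||\varphi|}\varphi(av).
\]
A \emph{pairing} on $M$ is a chain map $b\colon M\otimes_AM\to s^{-n}\Bk$. It corresponds to the module map $M\to M^\vee$, $v\mapsto b(v,-)$. This map is null-homotopic if and only if $b=\chi\circ d$ for a linear form $\chi$ on $(M\otimes_AM)^{n+1}$. If $M$ lies in positive degrees, $A\ltimes M$ denotes the CDGA $A\oplus M$ with $M\cdot M=0$.

Choose a complement $W^j$ of $dM^{j-1}$ in $M^j$ and put
\[M\langle j\rangle:=W^j\oplus M^{>j}.\]
This is a submodule, and its inclusion identifies its cohomology with $\Ho^{\geq j}(M)$.

\section{Gluing in the dual of a quotient}

In this section $A$ is a CDGA and $\epsilon\colon A\to s^{-n}\Bk$ is a chain map, with $n\geq1$.

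\begin{defin}
A pair of differential ideals $J\subset I\subset A^+$ is \emph{admissible} if $A^{\geq n}\subset I$ and $\epsilon(IJ)=0$.
\end{defin}

For an admissible pair, $(A/I)^\vee$ lies in degrees $1,\dots,n$, and there is a module map
\[\theta\colon J\to(A/I)^\vee,\qquad\theta(j)(a)=\epsilon(ja).\]
The elements $j-\theta(j)$ form an $A$-submodule $\Gamma$ of $A\ltimes(A/I)^\vee$. Since $I$ acts trivially on $(A/I)^\vee$, we have $\Gamma\cdot(A/I)^\vee=0$. So $\Gamma$ is a differential ideal, and we set
\[\hat A=\hat A(I,J):=\bigl(A\ltimes(A/I)^\vee\bigr)/\Gamma .\]
The chain map $a+\varphi\mapsto\epsilon(a)+\varphi(1)$ vanishes on $\Gamma$. It takes the value $1$ on the augmentation of $A/I$, which is a cocycle of degree $n$ in $(A/I)^\vee$. It therefore gives an orientation of $\hat A$, compatible with the natural map $A\to\hat A$ and again denoted by $\epsilon$.

\begin{prop}\label{prop-glue}
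Let $(I,J)$ be admissible.
\begin{itemize}
\item[(i)] If $\theta$ is a quasi-isomorphism, then so is $A\to\hat A$.
\item[(ii)] If the induced pairing on $I/J$ is non-degenerate, then $\hat A$ is non-degenerate.
\item[(iii)] If $A/J$ is finite-dimensional, then so is $\hat A$. If moreover the pairing on $\Ho^*(I/J)$ is non-degenerate, then $\hat A$ has Poincar\'e cohomology.
\end{itemize}
\end{prop}
\begin{proof}
As a complex, $\hat A$ is the pushout of $\theta$ along the injection $J\to A$. This gives (i).

Let $F_1\subset F_2\subset\hat A$ be the images of $(A/I)^\vee$ and of $I\oplus(A/I)^\vee$. Then
\[F_1\cong(A/I)^\vee,\qquad F_2/F_1\cong I/J,\qquad \hat A/F_2\cong A/I.\]
We have $F_1F_2=0$, and the pairing of $F_1$ with $\hat A/F_2$ is evaluation. An orphan is orthogonal to $F_1$, so it lies in $F_2$. It is orthogonal to $F_2$, so under the hypothesis of (ii) it lies in $F_1$. It is orthogonal to the image of $A$, so it is zero.

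The same filtration gives the first claim of (iii). The map $\hat A\to\hat A^\vee$ carries it into the filtration $(\hat A/F_2)^\vee\subset(\hat A/F_1)^\vee\subset\hat A^\vee$. This map is an isomorphism on the two outer subquotients and a quasi-isomorphism on the middle one, so it is a quasi-isomorphism.
\end{proof}

When $A$ has Poincar\'e cohomology, the hypothesis of (i) holds if for some $j$ the inclusions into $A$ induce isomorphisms
\begin{equation}\label{equ-test}
\Ho^*(I)\cong\Ho^{\geq j}(A),\qquad \Ho^*(J)\cong\Ho^{>n-j}(A).
\end{equation}
Indeed $\Ho^*(A/I)=\Ho^{<j}(A)$ in that case, and $\Ho^*(\theta)$ is the duality isomorphism.

In even dimension we will find ideals by means of the following criterion.

\begin{prop}\label{prop-middle}
Let $(A,\epsilon)$ have Poincar\'e cohomology of dimension $n=2m\geq4$, with $A^{\leq m}$ finite-dimensional. Suppose that $V\subset A^m$ is a subspace such that
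\begin{itemize}
\item[(i)] $V\cap\ker d\to\Ho^m(A)$ is an isomorphism,
\item[(ii)] $(A^1V+dV)\cap\im d=dV$,
\item[(iii)] the pairing on $V$ has rank at most $\dim\Ho^m(A)$.
\end{itemize}
Then there is an orientation-preserving quasi-isomorphism from $A$ to a Poincar\'e duality CDGA.
\end{prop}
\begin{proof}
Let $I^{m+1}$ be the sum of $A^1V+dV$ and of a complement of $A^1V+dA^m$ in $A^{m+1}$. Then $I^{m+1}+dA^m=A^{m+1}$, and $I^{m+1}\cap dA^m=dV$ by (ii). Together with (i), this shows that the differential ideal
\[I:=V\oplus I^{m+1}\oplus A^{>m+1}\]
has cohomology $\Ho^{\geq m}(A)$.

Let $V_0$ be the radical of the pairing on $V$, and let $J:=V_0\oplus I^{>m}$. The pair $(I,J)$ is admissible because $n\geq m+2$. By (i) and (iii) we have $V=(V\cap\ker d)\oplus V_0$. Hence $I/J\cong\Ho^m(A)$ is non-degenerate and $\Ho^*(J)=\Ho^{>m}(A)$. Finally $A/J$ is finite-dimensional, since $A^{m+1}/I^{m+1}$ is a quotient of $dA^m$. Now apply \eqref{equ-test} and Proposition \ref{prop-glue}.
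\end{proof}

\section{Proof of Theorem \ref{thm-exist}}

The first two subsections prove (b), the third proves (a) and the last proves (c).

\subsection{The case $n$ odd.}
Let $n=2m+1\geq3$ and $I=J=A\langle m+1\rangle$. This pair is admissible for degree reasons and satisfies \eqref{equ-test}. The quotient $A/I\cong A^{\leq m}\oplus dA^m$ is finite-dimensional. By Proposition \ref{prop-glue}, $A\to\hat A$ is a quasi-isomorphism to a Poincar\'e duality CDGA.

\subsection{The case $n=2m$ with $\Ho^m(A)=0$ or $\Ho^1(A)=0$.}
If $\Ho^m(A)=0$, apply Proposition \ref{prop-middle} with $V=0$.

Suppose that $\Ho^1(A)=0$, and choose cocycles $h_a$ representing a basis of $\Ho^m(A)$. Let $N$ be the acyclic free $A$-module on generators $u_a$, $du_a$ with $|u_a|=m-1$. Put $A'=A\ltimes N$ and extend $\epsilon$ by zero. The inclusion $A\to A'$ is a quasi-isomorphism. The span $V$ of the cocycles $h_a+du_a$ satisfies conditions (i) and (iii) of Proposition \ref{prop-middle} in $A'$.

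To check (ii), let $\xi=\sum_az_a(h_a+du_a)$ be a cocycle, with $z_a\in (A')^1$. Write $z_a=y_a+\sum_b\lambda_{ab}u_b$, where $y_a\in A^1$ and the scalars $\lambda_{ab}$ are zero unless $m=2$. The coefficient of $du_b$ in $d\xi$ is $dy_b+\sum_a\lambda_{ab}h_a$, and it must vanish. Since the classes $[h_a]$ are independent, $\lambda_{ab}=0$ and $dy_b=0$. Since $\Ho^1(A)=0$, we get $y_b=0$. So $\xi=0$, and Proposition \ref{prop-middle} applies to $A'$.

\subsection{The nilpotent case.}
We may assume that $A$ is a Sullivan algebra of finite type. If $\Ho^1(A)=0$ the result is \cite[Theorem 1.1]{LS}, and for $n\geq3$ it also follows from (b). So let $x\in A^1$ be a non-zero cocycle.

Replace the last basis element occurring in $x$ by $x$, and move it to the beginning of the ordering. Let $F$ be the graded subalgebra generated by the other basis elements. Then $A=F\oplus xF$ and
\[da=\bar da+x\,\vartheta(a)\qquad(a\in F).\]
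Here $(F,\bar d)\cong A/xF$ is a CDGA, and $\vartheta$ is a derivation of degree $0$ commuting with $\bar d$. The elements killed by a power of $\vartheta$ form a subalgebra, and by induction along the ordering it contains all generators. So $\vartheta$ is nilpotent on each of the finite-dimensional spaces $F^j$.

\begin{lemma}\label{lemma-fibre}
We have $\Ho^{\geq n}(F)=0$, and the pairing $(a,b)\mapsto\epsilon(xab)$ on $\Ho^*(F)$ is non-degenerate.
\end{lemma}
\begin{proof}
The sequence $0\to xF\to A\to F\to0$ gives an exact sequence
\begin{equation}\label{equ-Wang}
0\longrightarrow\coker\Ho^*(\vartheta)\stackrel{x\cdot}{\longrightarrow}\Ho^*(A)\longrightarrow\ker\Ho^*(\vartheta)\longrightarrow0 .
\end{equation}
If $\Ho^j(F)\neq0$ then $\coker\Ho^j(\vartheta)\neq0$ by nilpotence, so $j+1\leq n$. In particular $\Ho^*(F)$ is finite-dimensional, and the outer terms of \eqref{equ-Wang} have the same total dimension. The image $L$ of the left one is isotropic because $x^2=0$. Hence $L=L^\perp$ in $\Ho^*(A)$.

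For cocycles $a,b$ of $F$ we have $\epsilon(x\vartheta(ab))=\epsilon(d(ab))=0$. So the radical of the pairing on $\Ho^*(F)$ is stable under $\vartheta$. If it were non-zero, it would contain a non-zero element of $\ker\Ho^*(\vartheta)$. A lift of that element to $\Ho^*(A)$ would lie in $L^\perp$ but not in $L$.
\end{proof}

If $n\leq2$, the lemma and \eqref{equ-Wang} show that $\Ho^*(A)$ is an exterior algebra on $n$ classes of degree $1$. It then maps quasi-isomorphically to $A$, and we are done.

Let $n\geq3$. The form $\epsilon(x\,\cdot\,)$ is non-zero on the cocycles of $F^{n-1}$. These therefore have a complement $C$ in $F^{n-1}$ with $\epsilon(xC)=0$. Put
\[I=J:=xF\oplus C\oplus F^{\geq n}.\]
This is a differential ideal containing $A^{\geq n}$. We have $\epsilon(II)=0$ because $x^2=0$, $\epsilon(xC)=0$ and $2(n-1)>n$. Consider the maps
\[xF\longrightarrow I\stackrel{\theta}{\longrightarrow}(A/I)^\vee\longrightarrow(A/xF)^\vee .\]
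By Lemma \ref{lemma-fibre}, $I/xF$ is acyclic, so the outer maps are quasi-isomorphisms. By the same lemma the composite is a quasi-isomorphism. Hence so is $\theta$, and Proposition \ref{prop-glue} shows that $\hat A(I,I)$ is a Poincar\'e duality model of $A$.

\subsection{The case without finiteness hypotheses.}
Let $n\geq3$. We describe two orientation-preserving quasi-isomorphisms out of any oriented CDGA $B$ with Poincar\'e cohomology of dimension $n$.

The first is $B\to\hat B(B\langle2\rangle,B\langle n-1\rangle)$, which is a quasi-isomorphism by \eqref{equ-test}. Its target is $\Bk$ in degree $n$ and zero in higher degrees.

For the second, let $X^i=\Hom(B^{n-i},\Bk)$ for $1\leq i\leq n-1$, and let $N=B\otimes(X\oplus dX)$ be the acyclic free module on $X$. Extend $\epsilon$ to $B\ltimes N$ by
\[\epsilon(b\,w)=w(b),\qquad\epsilon(b\,dw)=-(-1)^{|b|}w(db)\qquad(b\in B,\ w\in X).\]
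This is a chain map, and no non-zero element of $B^{<n}$ is an orphan of $B\ltimes N$.

Starting from $A$, apply the two constructions alternately, and let $A'$ be the colimit. It is connected and oriented, and $A\to A'$ is a quasi-isomorphism. Represent a non-zero homogeneous element of $A'$ by an element $b$ at a stage produced by the first construction. Either $|b|=n$ and $\epsilon(b)\neq0$, or $|b|<n$ and $b$ is not an orphan at the next stage. Orientation-preserving maps send non-orphans to non-orphans, so $A'$ is non-degenerate. This finishes the proof of Theorem \ref{thm-exist}. \qed

\section{An algebra with no Poincar\'e duality model}

In this section $\operatorname{char}\Bk\neq2$, $n=2m\geq4$ and $\eta=(-1)^m$. Let $K=\Bk(t_1,t_2)$, with the involution $\bar t_i=-t_i$, and put
\[\Delta:=1-t_1t_2 .\]
This polynomial is irreducible and $\bar\Delta=\Delta$. So every norm $\lambda\bar\lambda$ with $\lambda\in K^\times$ has even $\Delta$-adic valuation. In particular the parity of the valuation of the determinant of a non-degenerate sesquilinear form over $K$ does not depend on the basis.

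\subsection{Twisted cohomology.}
Let $C$ be a finite-dimensional CDGA with two cocycles $x_1,x_2\in C^1$. Put
\[\cT(C):=\Ho^*(C\otimes K,D),\qquad D=d+t_1x_1+t_2x_2 .\]
Such complexes are familiar from the study of cohomology jump loci \cite{DP}. Left multiplication makes $\cT(C)$ a graded module over $\Ho^*(C)\otimes K$.

An orientation gives the sesquilinear form $\langle a\otimes\lambda,b\otimes\mu\rangle=\epsilon(ab)\bar\lambda\mu$. It satisfies $\langle Du,v\rangle+(-1)^{|u|}\langle u,Dv\rangle=0$, so it passes to $\cT(C)$. There we have
\begin{equation}\label{equ-invariant}
\langle zu,v\rangle=(-1)^{|z||u|}\langle u,zv\rangle\qquad(z\in\Ho^*(C)).
\end{equation}

In a connected CDGA, cocycles of degree $1$ are the same as cohomology classes. So $x_1$ and $x_2$ can be carried along any zig-zag of quasi-isomorphisms.

\begin{lemma}\label{lemma-invariance}
Let $C$ and $C'$ be finite-dimensional CDGAs joined by a zig-zag of quasi-isomorphisms, and use it to identify their cohomology algebras. Then $\cT(C)\cong\cT(C')$ as graded $\Ho^*(C)\otimes K$-modules.
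\end{lemma}
\begin{proof}
For each term $B$ of the zig-zag, consider the complex of formal power series $\bigoplus_jB^j[[t_1,t_2]]$ with the differential $D$. Each map of the zig-zag induces a quasi-isomorphism of these complexes. Indeed its untwisted mapping cone is acyclic, so a primitive of a cocycle in the twisted cone can be found order by order in $t_1,t_2$. The resulting isomorphisms in cohomology are linear over $\Ho^*(C)\otimes\Bk[[t_1,t_2]]$. Tensoring with the fraction field $\hat K$ of $\Bk[[t_1,t_2]]$, we get an isomorphism of modules
\[\cT(C)\otimes_K\hat K\cong\cT(C')\otimes_K\hat K .\]

The space of graded module maps $\cT(C)\to\cT(C')$ is defined by linear equations, so its formation commutes with extension of scalars. Hence the determinant is a non-zero polynomial on this space. As $K$ is infinite, it takes a non-zero value.
\end{proof}

\begin{lemma}\label{lemma-even}
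If $P$ is a Poincar\'e duality CDGA of dimension $2m$, then the form on $\cT^m(P)$ is non-degenerate and its determinant has even $\Delta$-adic valuation.
\end{lemma}
\begin{proof}
Let $B\subset Z\subset P^m\otimes K$ be the coboundaries and the cocycles for $D$. Since $P$ is non-degenerate, $Z=B^\perp$. In a basis adapted to this flag, the form on $P^m\otimes K$ has a matrix
\[\begin{pmatrix}0&0&X\\0&\Psi&*\\ \eta\bar X^t&*&*\end{pmatrix},\]
where $\Psi$ is a matrix of the form on $\cT^m(P)=Z/B$. Its determinant is $\pm\det X\,\overline{\det X}\,\det\Psi$. In a basis of $P^m$ the determinant lies in $\Bk^\times$, and the lemma follows.
\end{proof}

\subsection{Construction of the algebra.}
Let $E$ be the vector space with basis $h_a,c_{a1},c_{a2}$ for $a=1,2$, and let $E_0$ be the span of $h_1,h_2$. Define an $\eta$-symmetric form $g$ on $E$ whose only non-zero values on the basis are, up to symmetry,
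\[
\begin{array}{llll}
g(h_1,h_1)=1,&g(h_2,h_2)=1,&g(c_{21},c_{22})=\tfrac12&\text{if }\eta=1,\\[2pt]
g(h_1,h_2)=1,&g(c_{11},h_1)=\tfrac12,&g(c_{22},h_2)=-\tfrac12&\text{if }\eta=-1 .
\end{array}
\]
Extend $g$ sesquilinearly to $E\otimes K$. The matrix $\Phi$ of $g$ on the two vectors $\tilde h_a:=h_a-t_1c_{a1}-t_2c_{a2}$ is
\[
\begin{pmatrix}1&0\\0&\Delta\end{pmatrix}\ \text{ if }\eta=1,\qquad
\begin{pmatrix}t_1&1\\-1&-t_2\end{pmatrix}\ \text{ if }\eta=-1 .
\]
In both cases $\det\Phi=\Delta$.

Let $e_1,e_2,e_3$ be the standard basis of $\Bk^3$. Let $Y$ be the space of all $(-\eta)$-symmetric forms on the $6$-dimensional space $E_0\otimes\Bk^3$. We regard them as forms on $E\otimes\Bk^3$ through the projection that kills the $c_{ai}$. Take the free graded commutative algebra on the following generators, which also carry an auxiliary bidegree:
\[
\begin{array}{l|cccc}
\text{generators}&x_1,x_2&s_1,s_2,s_3&Y&E\otimes\Bk^3\\ \hline
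\text{degree}&1&1&2&m-1\\
\text{bidegree}&(0,0)&(1,0)&(2,0)&(0,1)
\end{array}
\]
Set $d(c_{ai}\otimes e_\mu)=x_i\,(h_a\otimes e_\mu)$, and let the other generators be cocycles. (A differential of the form $dc=xh$ also underlies \cite[Example 4.2]{Hajek2}.) The elements $x_j\,(c_{ai}\otimes e_\mu)$ and $x_1x_2\,(h_a\otimes e_\mu)$ generate a differential ideal. Let $R=\bigoplus R_{p,q}$ be the quotient. Its differential preserves the bidegree.

Define $\epsilon\colon R\to s^{-n}\Bk$ to be zero on the ideal $(x_1,x_2)$ and outside bidegree $(2,2)$, and by
\begin{align*}
\epsilon\bigl(s_is_j\,(v\otimes e_\mu)(v'\otimes e_\nu)\bigr)&=g(v,v')\,(\delta_{i\mu}\delta_{j\nu}-\delta_{i\nu}\delta_{j\mu}),\\
\epsilon(y\,u\,u')&=y(u,u')
\end{align*}
for $v,v'\in E$, $y\in Y$ and $u,u'\in E\otimes\Bk^3$. The algebra $R/(x_1,x_2)$ is free and these formulas have the required symmetries, so $\epsilon$ is well defined. It is a chain map because $dR\subset(x_1,x_2)$.

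The numbers $\delta_{i\mu}\delta_{j\nu}-\delta_{i\nu}\delta_{j\mu}$ form a $9\times9$ matrix $\Omega$, with rows indexed by $(i,\mu)$ and columns by $(j,\nu)$. It is the matrix of the form $\tr X\tr X'-\tr(XX')$ on $3\times3$ matrices. An element $X$ of the radical satisfies $X=(\tr X)\cdot 1$, which gives $2\tr X=0$ and then $X=0$. So $\Omega$ is invertible.

Let $\Sigma=\{(0,0),(1,0),(2,0),(0,1)\}$ and put
\[
I:=R^{\geq n}+\bigoplus_{(p,q)\notin\Sigma}R_{p,q},\qquad
J:=R^{\geq n}+\bigoplus_{(p,q)\notin\Sigma\cup\{(1,1)\}}R_{p,q}.
\]
These are differential ideals. If two bidegrees add up to $(2,2)$, then either one of them is in $\Sigma$ or both are $(1,1)$. So the pair is admissible, and we define
\[A:=\hat R(I,J).\]

\begin{lemma}\label{lemma-PDcoh}
The CDGA $A$ is finite-dimensional and has Poincar\'e cohomology of dimension $n$.
\end{lemma}
\begin{proof}
The quotient $R/J$ is finite-dimensional. The complex $R_{0,1}$ has a basis consisting of the elements $h_a\otimes e_\mu$, $c_{ai}\otimes e_\mu$ and $x_i(h_a\otimes e_\mu)$, so its cohomology is $E_0\otimes\Bk^3$. Now $I/J=R_{1,1}=\bigoplus_is_iR_{0,1}$. Its cohomology has the basis $s_i(h_a\otimes e_\mu)$, in which the pairing has the invertible matrix $\pm\Phi(0)\otimes\Omega$. Apply Proposition \ref{prop-glue}(iii).
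\end{proof}

Give the dual of $(R/I)_{p,q}$ the bidegree $(2-p,2-q)$. Then $A$ is a bigraded algebra with $0\leq p,q\leq2$, and $A_{1,1}=R_{1,1}$. For $(p,q)\in\Sigma$ we have $A_{p,q}=(R/I)_{p,q}$, and this space is perfectly paired with $A_{2-p,2-q}$. The twisted cohomology with respect to $x_1,x_2$ splits accordingly as $\cT(A)=\bigoplus\cT_{p,q}$. Write $\cU:=\cT_{0,1}$.

\begin{lemma}\label{lemma-compute}
The space $\cU$ lies in degree $m-1$, has the basis $\tilde h_a\otimes e_\mu$, and is perfectly paired with $\cT_{2,1}$. The $18$ classes $s_i(\tilde h_a\otimes e_\mu)$ form a basis of $\cT^m(A)$. In this basis the determinant of the form lies in $\Bk^\times\cdot\Delta^9$.
\end{lemma}
\begin{proof}
On $A_{0,1}$, the map $D$ is onto the part of degree $m$, and its kernel in degree $m-1$ has the basis $\tilde h_a\otimes e_\mu$. This describes $\cU$, and it gives $\cT_{1,1}=\bigoplus_is_i\,\cU$.

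For $p\leq 2$, the complex $A_{p,0}\otimes K$ is a sum of shifted copies of $\wedge(x_1,x_2)\otimes K$ with differential $t_1x_1+t_2x_2$, and so it is exact. The only exception is $n=4$, $p=2$. There the part of degree $4$ has been removed, and the cohomology lies in degree $3$. For $(p,q)\in\Sigma$, the space $\cT_{2-p,2-q}$ is perfectly paired with $\cT_{p,q}$. It follows that only $\cT_{1,1}$ contributes to degree $m$.

The form on $\cT_{1,1}$ has the matrix $\pm\Phi\otimes\Omega$, whose determinant is $(\det\Phi)^9(\det\Omega)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}.}
It remains to see that the module structure determines the middle form.

\begin{lemma}\label{lemma-rigid}
Let $\beta$ be any sesquilinear form on $\cT(A)$ satisfying \eqref{equ-invariant}. Then there is $\kappa\in K$ such that $\beta=\kappa\langle-,-\rangle$ on $\cT^m(A)$.
\end{lemma}
\begin{proof}
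By Lemma \ref{lemma-compute} there is a $K$-linear map $Z\colon\cU\to\cU$ with
\[\beta(u,\varphi)=\langle Zu,\varphi\rangle\qquad(u\in\cU,\ \varphi\in\cT_{2,1}).\]
Identify $\cU$ with $E_0\otimes\Bk^3\otimes K$ by sending $\tilde h_a$ to $h_a$. For $y\in Y$, the form $\langle u,yu'\rangle$ on $\cU$ is then the sesquilinear extension of $y$. Since $y\,\cU\subset\cT_{2,1}$, it follows that $yu=0$ for $u\in(\rad y)\otimes K$. For such a $u$ and every $u'\in\cU$ we get
\[\langle Zu,yu'\rangle=\beta(u,yu')=\beta(yu,u')=0 .\]
So $Z$ preserves $(\rad y)\otimes K$.

Every subspace of codimension $2$ in $E_0\otimes\Bk^3$ is the radical of some $y\in Y$, and every line is an intersection of such subspaces. So every non-zero vector of $E_0\otimes\Bk^3$ is an eigenvector of $Z$, and $Z$ is a scalar, say $\bar\kappa$. Finally $s_is_j\,\cU\subset\cT_{2,1}$, so for $u,u'\in\cU$ we have
\[\beta(s_iu,s_ju')=(-1)^{m-1}\beta(u,s_is_ju')=(-1)^{m-1}\kappa\langle u,s_is_ju'\rangle=\kappa\langle s_iu,s_ju'\rangle.\qedhere\]
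\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Take the algebra $A$ of Lemma \ref{lemma-PDcoh}, and suppose that it has a Poincar\'e duality model $P$. By Lemma \ref{lemma-invariance}, the form of $\cT(P)$ can be transported to a form $\beta$ on $\cT(A)$ satisfying \eqref{equ-invariant}. By Lemma \ref{lemma-even}, the determinant of $\beta$ on $\cT^m(A)$ is non-zero and has even valuation. By Lemmas \ref{lemma-compute} and \ref{lemma-rigid} it lies in $\Bk^\times\cdot\kappa^{18}\Delta^9$, so its valuation is odd. This is a contradiction.
\end{proof}

\section{The twisted intersection form}

In this section $\operatorname{char}\Bk\neq2$, and $(A,\epsilon)$ is a finite-dimensional oriented CDGA with Poincar\'e cohomology of dimension $n=2m\geq4$. We keep the notation $\eta=(-1)^m$.

Let $x_1,\dots,x_r$ be a basis of $A^1$. Let $U$ be the quotient of the free associative algebra $\Bk\langle t_1,\dots,t_r\rangle$ by the relations
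\begin{equation}\label{equ-rel}
\sum_i\alpha(dx_i)\,t_i+\sum_{i,j}\alpha(x_ix_j)\,t_it_j=0\qquad(\alpha\in\Hom(A^2,\Bk)).
\end{equation}
This is the enveloping algebra of the holonomy Lie algebra of \cite{MPPS}. It is augmented by $t_i\mapsto0$. Let $U\to\Lambda$ be the universal ring map that inverts all square matrices whose augmentation is invertible.

By a theorem of Cohn \cite[\S7.2]{Cohn}, $\Lambda$ is a local ring with residue field $\Bk$. So finitely generated projective $\Lambda$-modules are free. A map between them is surjective, or bijective, if its reduction to $\Bk$ is. A bounded complex of them is contractible if its reduction is acyclic. The anti-automorphism $t_i\mapsto-t_i$ preserves the relations \eqref{equ-rel}, and it extends to an involution $\lambda\mapsto\bar\lambda$ of $\Lambda$.

For an $A$-module $M$, give the right $\Lambda$-module $M\otimes\Lambda$ the differential
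\[D(v\otimes\lambda)=dv\otimes\lambda+\sum_ix_iv\otimes t_i\lambda .\]
The relations \eqref{equ-rel} imply $D^2=0$. On $A\otimes\Lambda$ put $\langle a\otimes\lambda,b\otimes\mu\rangle=\epsilon(ab)\bar\lambda\mu$. As before, $\langle Du,v\rangle+(-1)^{|u|}\langle u,Dv\rangle=0$.

Choose complements $W^j$ of $dA^{j-1}$ in $A^j$, and let
\[\cH^j:=\ker\bigl(q_j\colon W^j\otimes\Lambda\stackrel{D}{\longrightarrow}(A^{j+1}/W^{j+1})\otimes\Lambda\bigr).\]
These modules form a subcomplex $\cH$ of $A\otimes\Lambda$. The reduction of $q_j$ is surjective, with kernel $W^j\cap\ker d\cong\Ho^j(A)$. So $q_j$ is split surjective, and $\cH^j$ is free with reduction $\Ho^j(A)$. The pairings $\cH^j\times\cH^{n-j}\to\Lambda$ are unimodular because their reductions are.

\begin{defin}\label{def-form}
The \emph{twisted intersection form} of $(A,\epsilon)$ is the $\eta$-hermitian form $\langle-,-\rangle$ on $\cH^m$.
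\end{defin}

We prove Theorem \ref{thm-obstr} for an arbitrary choice of the $W^j$. So for $n\geq 6$, whether the form is constant does not depend on that choice.

For instance, in \cite[Example 4.2]{Hajek2} with $m$ even, $\Lambda=\Bk[t]_{(t)}$ and the form has the $1\times1$ matrix $(1+t^2)$. It is constant exactly when $-1$ is a square in $\Bk$.

\subsection{The condition is necessary.}
Let $f\colon A\to P$ be an orientation-preserving quasi-isomorphism to a Poincar\'e duality CDGA, and regard $P$ as an $A$-module. The chain map $\cH\to P\otimes\Lambda$ preserves the pairings, and these are unimodular on both sides. So it is injective, and $P\otimes\Lambda=\cH\oplus\cK$, where the orthogonal complement $\cK$ is a subcomplex with a unimodular pairing.

The reduction of $\cK$ is acyclic, so $\cK$ is contractible. The cocycles of $\cK^m$ thus form a direct summand. It equals $D\cK^{m-1}$, and hence it equals its own orthogonal. As $2$ is invertible, $\cK^m$ is hyperbolic, and in particular constant. Write $\cK^m=Q\otimes\Lambda$ for a form $Q$ over $\Bk$.

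Reducing the decomposition to $\Bk$ identifies the form $P^m$ with $\Ho^m(A)\oplus Q$. We obtain an isometry
\[
\begin{pmatrix}a&b\\c&e\end{pmatrix}\colon\ \cH^m\oplus(Q\otimes\Lambda)\longrightarrow(\Ho^m(A)\otimes\Lambda)\oplus(Q\otimes\Lambda)
\]
whose reduction is the identity. In particular $1+e$ is invertible. For $v\in\cH^m$ put $w=-(1+e)^{-1}cv$. The isometry sends $(v,w)$ to $(av+bw,-w)$. Hence $v\mapsto av+bw$ is a form-preserving map $\cH^m\to\Ho^m(A)\otimes\Lambda$. Its reduction is the identity, so it is bijective, and the twisted intersection form is constant.

\subsection{Realizing $\Lambda$ by finite-dimensional modules.}
Let $\cD$ be the Verdier quotient of the homotopy category of finite-dimensional $A$-modules by the acyclic ones. We use its calculus of fractions \cite[Chapter 2]{Neeman} in the following form. A morphism $X\to X'$ of $\cD$ becomes a module map after composition with a suitable quasi-isomorphism $L\to X$. A module map $X\to X'$ which is zero in $\cD$ becomes null-homotopic after such a composition. If $\Ho^{<m}(X)=0$, we can replace $L$ by $L\langle m\rangle$ and so assume that $L$ lies in degrees $\geq m$.

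Duality is a contravariant functor on $\cD$. Let $\Bk_m$ be the trivial module $\Bk$ in degree $m$, which we identify with its dual. If $L$ lies in degrees $\geq m$, then every linear form on $L^m$ is a module map $L\to\Bk_m$.

Let $N_i$ be the module with basis $e,c$ in degree $m$ and $dc$ in degree $m+1$, in which
\[de=0,\qquad x_je=-\delta_{ij}\,dc,\qquad x_jc=0 .\]
Let $e^*,c^*\colon N_i\to\Bk_m$ be the coordinates. The first is a quasi-isomorphism, and we put
\[T_i:=c^*\circ(e^*)^{-1}\in\End_\cD(\Bk_m).\]

\begin{lemma}\label{lemma-relation}
Let $L$ be a finite-dimensional module in degrees $\geq m$, and let $\varphi$ be a linear form on $L^{m+1}$. Write $\varphi d$ and $\varphi x_i$ for the forms $l\mapsto\varphi(dl)$ and $l\mapsto\varphi(x_il)$ on $L^m$. Then
\[\varphi d+\sum_iT_i\circ\varphi x_i=0\quad\text{in }\Hom_\cD(L,\Bk_m).\]
\end{lemma}
\begin{proof}
Form a module $L'$ by adding to $L$ elements $c_i,dc_i$ of degrees $m,m+1$, all killed by $A^+$, and by changing the action of $x_i$ on $l\in L^m$ to $x_il-\varphi(x_il)\,dc_i$. The projection $L'\to L$ is a quasi-isomorphism.

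There is a module map $L'\to N_i$ which sends $l\in L^m$ to $\varphi(x_il)e$, sends $c_i$ to $c$ and $dc_i$ to $dc$, and kills $L^{>m}$ and the other new elements. It shows that $T_i\circ\varphi x_i$ is represented on $L'$ by the coordinate $c_i^*$.

Extend $\varphi$ to a form $\varphi'$ on $(L')^{m+1}$ by $\varphi'(dc_i)=1$. Then $\varphi'$ kills $A^1\cdot(L')^m$, so it is an $A$-linear map $L'\to\Bk_m$ of degree $-1$. Hence $\varphi'd=\varphi d+\sum_ic_i^*$ is null-homotopic.
\end{proof}

\begin{lemma}\label{lemma-iota}
There is a $\Bk$-algebra map $\iota\colon\Lambda\to\End_\cD(\Bk_m)$ such that $\iota(t_i)=T_i$ and $\iota(\bar\lambda)=\iota(\lambda)^\vee$.
\end{lemma}
\begin{proof}
\underline{Step 1: $T_i^\vee=-T_i$.} Define a form $\chi$ on $(N_i\otimes_AN_i)^{n+1}$ by
\[\chi(dc\otimes e)=1,\qquad\chi(e\otimes dc)=\eta,\qquad\chi(dc\otimes c)=\chi(c\otimes dc)=0 .\]
These values respect the relations $x_jv\otimes v'=\eta\,v\otimes x_jv'$. The pairing $\chi d$ is $1$ on $c\otimes e$ and on $e\otimes c$, and it is $0$ on $e\otimes e$ and on $c\otimes c$. So in $\cD$ we have
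\[0=(e^*)^\vee c^*+(c^*)^\vee e^*=(e^*)^\vee(T_i+T_i^\vee)\,e^*,\]
and $e^*$ is invertible.

\underline{Step 2: the $T_i$ satisfy \eqref{equ-rel}.} Let $L=A\oplus sA^+$ be the mapping cone of $A^+\to A$, regraded so that $1$ has degree $m$. Thus $d(sb)=b-s(db)$ and $a\cdot sb=(-1)^{|a|}s(ab)$. The space $L^m$ has the basis $1,sx_1,\dots,sx_r$, with coordinates $p_0,p_1,\dots,p_r$, and $p_0$ is a quasi-isomorphism. Also $L^{m+1}=A^1\oplus sA^2$.

Lemma \ref{lemma-relation} for the coordinate of $x_i\in A^1$ gives $p_i=-T_ip_0$. For the form which is zero on $A^1$ and sends $sb$ to $\alpha(b)$, it gives
\[-\sum_j\alpha(dx_j)p_j-\sum_{i,j}\alpha(x_ix_j)T_ip_j=0 .\]
Substituting $p_j=-T_jp_0$ and cancelling $p_0$ yields \eqref{equ-rel}. So $\iota$ is defined on $U$.

\underline{Step 3: $\iota$ extends to $\Lambda$.} We must show that $\iota$ inverts the square matrices with invertible augmentation. We use Higman's linearization. Elementary operations turn $\left(\begin{smallmatrix}u+vw&0\\0&1\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}u&v\\-w&1\end{smallmatrix}\right)$. Repeating this, we reduce to matrices $1+\sum_iX_it_i$, where the $X_i$ are $p\times p$ matrices over $\Bk$.

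Let $L^m=\Bk^p\oplus\Bk^p$ and $L^{m+1}=\Bk^p$, with $d(v,w)=v-w$ and $x_i(v,w)=X_iv$. Let $\pi_1,\pi_2\colon L\to\Bk_m^p$ be the two projections. Lemma \ref{lemma-relation} gives $(1+\sum_iX_iT_i)\pi_1=\pi_2$. Since $\pi_2$ is a quasi-isomorphism, $1+\sum_iX_iT_i$ has a right inverse. Applying this to the matrices $-X_i^t$ and dualizing, we see from Step 1 that it also has a left inverse.

Finally, the anti-homomorphisms $\lambda\mapsto\iota(\bar\lambda)$ and $\lambda\mapsto\iota(\lambda)^\vee$ agree on the $t_i$. By the universal property of $\Lambda$ they are equal.
\end{proof}

\begin{lemma}\label{lemma-L}
Suppose that $\cH^m$ has a basis in which the form has a matrix $\Phi_0$ over $\Bk$, and let $h=\dim\Ho^m(A)$. Then there are a finite-dimensional module $L$ in degrees $\geq m$ and module maps $f\colon L\to A$ and $g\colon L\to\Bk_m^h$ with the following properties. The map $f$ is an isomorphism on $\Ho^{\geq m}$, and the pairing
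\[b(l,l'):=\epsilon\bigl(f(l)f(l')\bigr)-g(l)^t\,\Phi_0\,g(l')\]
is null-homotopic.
\end{lemma}
\begin{proof}
Let $X=A\langle m\rangle=W^m\oplus A^{>m}$. Choose a basis of $W^m$. Let $\pi\colon X\to\Bk_m^p$ be given by the coordinates, and let $G$ be the matrix of the pairing on $W^m$. For degree reasons, the pairing of $X$ corresponds to the map $\eta\,\pi^\vee G\pi\colon X\to X^\vee$.

Regard $q=q_m$ as a matrix over $\Lambda$. Lemma \ref{lemma-relation}, applied to the coordinates of $A^{m+1}/W^{m+1}$, says that $\iota(q)\pi=0$. Let $S$ be the $p\times h$ matrix whose columns are the given basis of $\cH^m=\ker q$, so that $\bar S^tGS=\Phi_0$. Since $q$ is split surjective, there are matrices $S'$ and $q'$ over $\Lambda$ with $SS'+q'q=1$. Put $g=\iota(S')\pi$. Then $\pi=\iota(S)g$, and Lemma \ref{lemma-iota} gives
\[\pi^\vee G\pi=g^\vee\,\iota(\bar S^tGS)\,g=g^\vee\Phi_0\,g\qquad\text{in }\cD .\]

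Choose a quasi-isomorphism $L\to X$ on which $g$ is represented by a module map, and let $f$ be its composite with the inclusion into $A$. The map $L\to L^\vee$ corresponding to $b$ is zero in $\cD$. After replacing $L$ once more, it is null-homotopic and $L$ lies in degrees $\geq m$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-obstr}.}
Suppose that $m\geq3$ and that the twisted intersection form is constant. Take $L,f,g,b$ from Lemma \ref{lemma-L}, and write $b=\chi d$. Note that $b$ is $\eta$-symmetric.

Let $N=L\oplus sL$ be the mapping cone of the identity of $L$. It is a contractible module in degrees $\geq m-1\geq2$. Put
\[A':=(A\ltimes N)\otimes_A(A\ltimes N)=A\oplus(N\otimes1)\oplus(1\otimes N)\oplus(N\otimes_AN).\]
This CDGA is finite-dimensional, the inclusion $A\to A'$ is a quasi-isomorphism, and $(A')^1=A^1$.

As a graded module, $L$ is a direct summand of $N$. So $L\otimes_AL$ is a subcomplex of $N\otimes_AN$, and $\chi$ extends to a linear form $\chi'$ on $(N\otimes_AN)^{n+1}$. Extend $\epsilon$ to an orientation of $A'$ by zero on $N\otimes1$ and $1\otimes N$, and by $-\frac12\chi'd$ on $N\otimes_AN$. Consider the $A$-module map
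\[j\colon L\to A',\qquad j(l)=f(l)+l\otimes1+1\otimes l .\]
It is injective, and it is an isomorphism on $\Ho^{\geq m}$. We check that $V:=j(L^m)$ satisfies the conditions of Proposition \ref{prop-middle} in $A'$.

Condition (i) holds because $L^m\cap\ker d=\Ho^m(L)$.

Since $(A')^1=A^1$, we have $(A')^1V+dV\subset j(L^{m+1})$. Suppose that $l\in L^{m+1}$ and that $j(l)$ is a coboundary. Then $dl=0$ because $j$ is injective, and $l\in dL^m$ because $\Ho^{m+1}(j)$ is injective. This proves (ii).

For $l,l'\in L^m$ we compute
\[\epsilon\bigl(j(l)j(l')\bigr)=\epsilon\bigl(f(l)f(l')\bigr)-\tfrac12b(l,l')-\tfrac{\eta}2b(l',l)=g(l)^t\,\Phi_0\,g(l').\]
This form has rank at most $h$, which proves (iii).

Proposition \ref{prop-middle} now gives an orientation-preserving quasi-isomorphism from $A'$, and hence from $A$, to a Poincar\'e duality CDGA. \qed

\section{Comparing Poincar\'e duality models}\label{sec-unique}

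Theorem \ref{thm-exist}(b) allows elements of degree $1$ when $\Ho^1=0$. This lets us replace the hypothesis $P^1=(P')^1=0$ of \cite[Corollary 1.2]{Hajek2} by a hypothesis on cohomology.

\begin{thm}
Suppose that $\operatorname{char}\Bk=0$. Let $P$ and $P'$ be weakly equivalent Poincar\'e duality CDGAs with $\Ho^1(P)=0$. Then both map quasi-isomorphically to one Poincar\'e duality CDGA.
\end{thm}
\begin{proof}
In dimension at most $2$ the differentials vanish, so $P\cong P'$. In higher dimensions let $\wedge V$ be a common minimal model. It has finite type and $V^1=0$. Take the relative Sullivan model $\wedge V\otimes\wedge V\otimes\wedge sV$ of the multiplication of $\wedge V$, and push it out along $\wedge V\otimes\wedge V\to P\otimes P'$. This gives a connected CDGA $P\otimes P'\otimes\wedge sV$ of finite type, and the inclusions of $P$ and $P'$ into it are quasi-isomorphisms; see the proof of \cite[Theorem 7.1]{LS} and \cite[Section 3]{Hajek2}. Apply Theorem \ref{thm-exist}(b) to this CDGA.
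\end{proof}

\noindent{\bf Questions:} We leave three points open. The condition of Theorem \ref{thm-obstr} is necessary also for $n=4$; is it sufficient there? Is there an example as in Theorem \ref{thm-counter} in characteristic $2$? Can such an example over $\mathbb Q$ be a model of a closed manifold?

\begin{thebibliography}{99}

\bibitem{BG}
{\bf A. K. Bousfield and V. K. A. M. Gugenheim}
{\em On PL de Rham theory and rational homotopy type.} Mem. Amer. Math. Soc. {\bf 8} (1976), no. 179.

\bibitem{CS}
{\bf S. Cappell and J. Shaneson}
{\em The codimension two placement problem and homology equivalent manifolds.} Ann. of Math. {\bf 99} (1974), 277--348.

\bibitem{Cohn}
{\bf P. M. Cohn}
{\em Free rings and their relations}, second edition, Academic Press (1985).

\bibitem{DP}
{\bf A. Dimca and S. Papadima}
{\em Non-abelian cohomology jump loci from an analytic viewpoint.} Commun. Contemp. Math. {\bf 16} (2014).

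\bibitem{FHT}
{\bf Y. F\'elix, S. Halperin and J.-C. Thomas}
{\em Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer (2001).

\bibitem{FKLS}
{\bf D. Fiorenza, K. Kawai, H. V. L\^e and L. Schwachh\"ofer}
{\em Almost formality of manifolds of low dimension.} arXiv:1902.08406.

\bibitem{Hajek1}
{\bf P. H\'ajek}
{\em Hodge decompositions and differential Poincar\'e duality models.} arXiv:2004.07362.

\bibitem{Hajek2}
{\bf P. H\'ajek}
{\em Uniqueness of differential Poincar\'e duality models.} arXiv:2609.14221.

\bibitem{LS}
{\bf P. Lambrechts and D. Stanley}
{\em Poincar\'e duality and commutative differential graded algebras.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008); arXiv:math/0701309.

\bibitem{MPPS}
{\bf A. M\u{a}cinic, S. Papadima, R. Popescu and A. Suciu}
{\em Flat connections and resonance varieties: from rank one to higher ranks.} Trans. Amer. Math. Soc. {\bf 369} (2017), 1309--1343.

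\bibitem{MSZ}
{\bf A. Milivojevi\'c, J. Stelzig and L. Zoller}
{\em Poincar\'e dualization and Massey products.} arXiv:2203.15098.

\bibitem{Neeman}
{\bf A. Neeman}
{\em Triangulated categories}, Annals of Mathematics Studies, vol. 148, Princeton University Press (2001).

\bibitem{Suciu}
{\bf A. Suciu}
{\em Cohomology jump loci of $3$-manifolds.} arXiv:1901.01419.

\bibitem{Vogel}
{\bf P. Vogel}
{\em On the obstruction group in homology surgery.} Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 55} (1982), 165--206.

\end{thebibliography}
\end{document}
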